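\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Vh}{\mathbb{V}_h}
\newcommand{\Hr}{\mathbb{H}^r}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\en}[2]{|\!|\!|#1|\!|\!|_{#2}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title[Optimal number of snapshots for fractional diffusion]{The optimal number of reduced basis snapshots for spectral fractional diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reduced basis methods approximate the solution of the spectral fractional diffusion problem, for many powers $s$ at once, from a few reaction-diffusion solutions called snapshots. We determine the number of snapshots required, including the leading constant, as a function of the tolerance, the mesh size and the range of $s$. The optimum is attained by real shifts independent of $s$ and of the data. It cannot be improved by complex or adaptive shifts, even for a single $s$. We also analyze the greedy selection. The residual based algorithm of Bonito, Guignard and Zhang converges at the Zolotarev rate, uniformly in $s\in(0,1)$ and in the quadrature parameter. A weighted variant converges uniformly in the mesh size, and its number of snapshots is optimal for the reaction-diffusion problems to leading order.
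\end{abstract}

\maketitle

\section{Introduction}

The order of a fractional diffusion model is seldom known in advance, and calibrating it calls for $(-\Delta)^{-s}f$ at many values of $s\in(0,1)$. Let $A$ be the finite element Dirichlet Laplacian, scaled so that its spectrum lies in $[1,\kappa]$, where typically $\kappa\approx h^{-2}$. The Balakrishnan formula expresses the discrete solution through reaction-diffusion problems:
\begin{equation}\label{e:balak}
u_h(s):=A^{-s}f=\frac{\sin (\pi s)}{\pi}\int_0^\infty t^{-s}w(t)\,dt,\qquad w(t):=(A+t)^{-1}f .
\end{equation}
Its sinc approximation \cite{BP15} with step $0<k\le1$ and nodes $e^{y_l}$, $y_l:=lk$, is
\begin{equation}\label{e:sinc}
u_{h,k}(s):=\frac{k\sin(\pi s)}{\pi}\sum_{l=-M_s}^{N_s}e^{(1-s)y_l}w(e^{y_l}),
\end{equation}
where $M_s:=\lceil \pi^2/((1-s)k^2)\rceil$ and $N_s:=\lceil \pi^2/(sk^2)\rceil$. Replacing $w(t)$ in \eqref{e:balak} and \eqref{e:sinc} by its Galerkin approximation in the span of $n$ \emph{snapshots} $w(t_1),\dots,w(t_n)$ defines $u_h^n(s)$ and $u_{h,k}^n(s)$.

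Bonito, Guignard and Zhang \cite{BGZ} select the $t_j$ by a residual based greedy algorithm. Write $\eps=e^{-\Lambda}$ for the tolerance. Their main theorem states that, when $h$ and $k$ are balanced with $\eps$, a number of snapshots of order $s_{\min}^{-1}\Lambda\ln\kappa$ serves all $s\in[s_{\min},s_{\max}]$. The underlying error bound has a prefactor of size $e^{c/(s_{\min}k)}$, and its rate vanishes as $h\to0$.

We determine the smallest possible number of snapshots. For $0\le\beta<1$, we measure the error in $u_h(s)$ in the Sobolev norm of order $r$, for all pairs in
\[
\cP_\beta:=\{(s,r)\in(0,1)\times[0,1]:\ s-r/2\ge\beta\}.
\]
Thus $\beta=s_{\min}$ covers the $L^2$ error for $s\ge s_{\min}$, $\beta=s_{\min}/2$ covers the energy error, and $\beta=0$ covers both for all $s\in(0,1)$. With the convention $\Lambda/0=\infty$, set
\begin{equation}\label{e:N}
\ell:=\min\{\ln\kappa,\Lambda/\beta\},\qquad
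\cN:=\frac1{2\pi^2}\int_0^{\ell}(\Lambda-\beta x)\,dx=\frac{\ell(2\Lambda-\beta\ell)}{4\pi^2}.
\end{equation}
Our main result, Theorems~\ref{t:universal} and~\ref{t:lower}, is that
\[
(1+o(1))\,\cN\ \text{ snapshots are sufficient and, in the worst case over $f$, necessary.}
\]
The estimates are non-asymptotic. The term $o(1)$ refers to fixed $\beta$ and $\Lambda\to\infty$ with $\ln\Lambda=o(\ell)$ and $\ln\ell=o(\Lambda)$, which includes every coupling $h\approx\eps^a$, $a>0$. The lower bound holds on every domain and every quasi-uniform mesh.

Two further results concern the greedy selection. Theorem~\ref{t:residual} shows that the algorithm of \cite{BGZ}, left unchanged, converges like $\exp(-\pi^2n/\ln(16\kappa)+C\sqrt n)$, with no dependence on $s_{\min}$, $s_{\max}$ or $k$. Theorem~\ref{t:weighted} shows that a weighted variant needs at most $(2+o(1))\cN$ snapshots. In particular, for $\beta>0$ its error is at most $\exp(-(1-o(1))\pi\sqrt{2\beta n})$, uniformly in $h$. By Theorem~\ref{t:lower}, the count $2\cN$ is optimal for the accuracy on the reaction-diffusion problems that this algorithm certifies.

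We now compare with earlier work. Snapshot spaces are rational Krylov spaces \cite{DH}, and two families of bounds are available for prescribed shifts. Zolotarev shifts serve all $s$ with $n\sim\Lambda\ln\kappa/\pi^2$, see \cite{BR09,MR} and also \cite{DS,DHS}. The contour integral method of \cite{HHT08} reaches the same count with complex shifts, a conjugate pair counting as two, and half of it in the special case $s=1/2$. On the other hand, Stahl's theorem \cite{Stahl} gives the mesh independent count $n\sim\Lambda^2/(4\pi^2s)$ for one $s$ and $r=0$, see \cite{HLMMP,DH}. The tapered poles of \cite{TNW,HHT23} attain this count \cite{XYW}, and the estimates of \cite{XYW} allow the poles for $s_{\min}$ to be reused for larger $s$. Hence the case $r=0$, $\ell=\Lambda/\beta$ of our upper bound is essentially known. The lack of an estimate connecting the two regimes was pointed out in \cite{DH}.

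The number $\cN$ is at most half of the first count, and it is strictly below the second when $\beta\ln\kappa<\Lambda$. This is the usual situation when $\eps$ matches the finite element error. For instance, for the $L^2$ error with $\eps\approx h^2$ and $s_{\min}=0.1$, the two known counts are $4$ and $10$ in units of $\Lambda^2/(4\pi^2)$, whereas $\cN$ is $1.9$. For the greedy selection, the general theory \cite{DPW13,LS,Gilles} loses a constant factor in the exponent. We are not aware of an earlier proof of the Zolotarev rate for the algorithm of \cite{BGZ}, which is closely related to the adaptive pole selections of \cite{DLZ,GK}.

Section~\ref{s:frac} fixes the notation and constructs two scalar rational approximations. Section~\ref{s:rb} contains the construction and the analysis of the reduced basis spaces. The lower bounds are proved in Section~\ref{s:lower}.

\section{The Discrete Fractional Laplacian and its Rational Approximations}\label{s:frac}

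Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polyhedron. We denote by $(\cdot,\cdot)$, $\|\cdot\|$ and $\dist$ the inner product, norm and distance of $L^2(\Omega)$. After a dilation, we may assume that $\|v\|\le\|\nabla v\|$ on $H_0^1(\Omega)$. For $r\in[0,1]$ we set $\|v\|_{\Hr}:=\|(-\Delta)^{r/2}v\|$, so that $\|v\|_{\Hr}\le\|v\|^{1-r}\|\nabla v\|^r$. The positive constants $c$ and $C$ may change from line to line, and they are absolute unless stated otherwise.

Unless stated otherwise, $\Lambda\ge2$, $\eps=e^{-\Lambda}$ and $\kappa\ge e$, so that $\ell\ge1$. As functions of $\Lambda$, the quantities in \eqref{e:N} satisfy $\cN'=\ell/(2\pi^2)$ and, for $H\ge0$,
\begin{equation}\label{e:shift}
\ell(\Lambda+H)\le(1+H/\Lambda)\ell,\qquad \cN(\Lambda+H)\le\cN+H(1+H/\Lambda)\ell .
\end{equation}
We shall use the weight $\omega(t):=\min\{1,\eps(1+t)^\beta\}$ and the exponent $\beta':=(1-1/\Lambda)\beta$. Since $\min\{1,x\}\le x^{1-1/\Lambda}$, we have
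\begin{equation}\label{e:omega}
\omega(t)\le e\,\eps\,(1+t)^{\beta'},\qquad\text{and}\qquad s-\beta'\ge s/\Lambda\quad\text{for }(s,r)\in\cP_\beta .
\end{equation}

\subsection{Finite Element and Galerkin Approximations}

Let $\Vh\subset H_0^1(\Omega)$ consist of the continuous piecewise linear functions on a shape-regular simplicial mesh of size $h$. For a subspace $V\subset\Vh$, let $\Pi_V$ be the $L^2$ projection onto $V$, and define $A_V:V\to V$ by $(A_Vv,\phi)=(\nabla v,\nabla\phi)$ for all $\phi\in V$. We put $A:=A_{\Vh}$ and let $\kappa$ be an upper bound for its eigenvalues. The spectrum of every $A_V$ then lies in $[1,\kappa]$. Replacing $f$ by its $L^2$ projection, we assume that $f\in\Vh$. Interpolation between $r=0$ and $r=1$ (the Heinz inequality) gives
\begin{equation}\label{e:heinz}
\|v\|_{\Hr}\le\|A_V^{r/2}v\|,\qquad v\in V .
\end{equation}

The Galerkin approximation $w_V(t):=(A_V+t)^{-1}\Pi_Vf$ is the best approximation of $w(t)$ from $V$ in the norm
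\[
\en{v}{t}:=\big(\|\nabla v\|^2+t\|v\|^2\big)^{1/2}.
\]
If $V$ is the reduced space, then $u_h^n(s)=A_V^{-s}\Pi_Vf$. We also recall the resolvent identity
\begin{equation}\label{e:resolvent}
w(t)-w(\tau)=(\tau-t)(A+\tau)^{-1}w(t).
\end{equation}

\subsection{Distribution of the Nodes}

For $0\le\delta\le1/2$, consider the kernel
\[
G_\delta(x):=-\ln\Big|\tanh\frac{x\pm\ii\delta}{4}\Big|=\artanh\frac{\cos(\delta/2)}{\cosh(x/2)} .
\]
It is positive and even, and it decreases in $|x|$ and in $\delta$. Moreover, $G_\delta(0)\le\ln(4/\delta)$, $G_0(x)\le\ln(1+4/|x|)$, and $G_0(x)\le Ce^{-|x|/2}$ for $|x|\ge1$. Integrating the expansion $G_\delta(x)=2\sum_{j\text{ odd}}j^{-1}e^{-j|x|/2}\cos(j\delta/2)$ yields
\begin{equation}\label{e:mass}
\int_{\mathbb R}G_\delta=\pi(\pi-\delta).
\end{equation}

We say that finitely many points $x_i$ \emph{sample} a density $\rho\ge0$ if the number of points in any interval differs from the integral of $\rho$ over that interval by at most $2$. In this case, every even bounded $K\ge0$ that is nonincreasing on $[0,\infty)$ satisfies
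\begin{equation}\label{e:sample}
\Big|\sum_iK(x-x_i)-(K*\rho)(x)\Big|\le2K(0),\qquad x\in\mathbb R .
\end{equation}
This follows by integrating over the superlevel sets of $K$, which are intervals. The \emph{quantiles} of $\rho$ are the points $x_i$ of its support with $\int_{-\infty}^{x_i}\rho=i$, $1\le i\le\int\rho$. They sample $\rho$, even if the last one is dropped.

\begin{lemma}\label{l:nodes}
Let $\delta=1/\Lambda$. There are points $x_1<\dots<x_{2m}$, with $m\le\cN+C(\Lambda+\ell)\ln\Lambda$, such that $U(x):=\sum_iG_\delta(x-x_i)$ satisfies
\[
U(x)\ge\Lambda-\beta x\ \text{ on }[-2,\ell+2],\qquad U(x)\ge1\ \text{ on }[x_1-1,x_{2m}+1].
\]
\end{lemma}

\begin{proof}
Let $D:=2+2\ln\Lambda$, $J:=[-D,\ell+D]$ and $P(x):=\Lambda+D-\beta x$, which is nonnegative on $J$. We take the quantiles of
\[
\rho:=\pi^{-2}(P+C_0\ln\Lambda)\mathbf 1_J,
\]
dropping the last one if their number is odd. The bound on $m$ follows from $2m\le\int\rho$.

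Let $x\in[-2,\ell+2]$. Then $0\le P(x)\le C\Lambda$, and $x-z\notin J$ implies $|z|\ge2\ln\Lambda$. Since $G_\delta$ is even and $P$ is affine, \eqref{e:mass} gives
\[
\pi^{-2}\,G_\delta*(P\mathbf 1_J)(x)\ge\Big(1-\frac\delta\pi\Big)P(x)-C\int_{2\ln\Lambda}^\infty(\Lambda+z)e^{-z/2}\,dz\ge\Lambda-\beta x-C .
\]
Furthermore, $G_\delta*\mathbf 1_J\ge\int_1^2G_{1/2}>0$ at all points within distance $1$ of $J$. Finally, \eqref{e:sample} shows that $U\ge G_\delta*\rho-2\ln(4\Lambda)$. Both claims follow when the absolute constant $C_0$ is large enough.
\end{proof}

\subsection{Rational Approximations with Common Poles}

For a finite set $T\subset(0,\infty)$, let $\cR(T)$ be the real span of the functions $\lambda\mapsto(\lambda+t)^{-1}$, $t\in T$. The next lemma shows that fractional powers need only half as many poles as resolvents. The Blaschke products in its proof go back to Newman \cite{Newman} and Ganelius \cite{Ganelius}, see also \cite{BR09}. A linearly decreasing density is the tapering of \cite{TNW}, and the compression of distant poles follows an idea of \cite{HHT23}.

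\begin{lemma}\label{l:scalar}
There are sets $T,T'\subset(0,\infty)$, depending only on $\Lambda$, $\beta$ and $\kappa$, with
\[
\#T\le\cN+C(\Lambda+\ell)\ln\Lambda,\qquad \#T'\le2\cN+C(\Lambda+\ell)\ln\Lambda,
\]
and the following properties.
\begin{enumerate}
\item For every $(s,r)\in\cP_\beta$, some $R\in\cR(T)$ satisfies $\lambda^{r/2}|\lambda^{-s}-R(\lambda)|\le\eps$ on $[1,\kappa]$.
\item For every $t\ge0$, some $q_t\in\cR(T')$ satisfies $|(\lambda+t)^{-1}-q_t(\lambda)|\le\eps(1+t)^{\beta-1}$ on $[1,\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove both estimates with an additional factor $C\Lambda^2$. Indeed, this factor is removed by replacing $\Lambda$ with $\Lambda+C'\ln\Lambda$, which by \eqref{e:shift} preserves the form of the bounds on $\#T$ and $\#T'$. Let $\delta$, $x_i$ and $U$ be as in Lemma~\ref{l:nodes}.

\emph{Step 1: distant poles.} Let $T_0$ consist of $\tau_j^-:=1/(4j)$ and $\tau_j^+:=4\kappa j$ for $1\le j\le\lceil\Lambda/\ln2\rceil$. For complex $t$, define
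\[
\psi_t(\lambda):=\prod_j\frac{\tau_j^--t}{\tau_j^-+\lambda}\quad\text{if }|t|\le\tfrac14,\qquad
\psi_t(\lambda):=\prod_j\frac{\lambda(t-\tau_j^+)}{t(\lambda+\tau_j^+)}\quad\text{if }|t|\ge4\kappa .
\]
Each factor has modulus at most $1/2$ on $[1,\kappa]$. Either $\psi_t(-t)=1$, or $t\in T_0$ and $\psi_t=0$. Hence $q_t:=(1-\psi_t)/(\lambda+t)$ lies in the complex span of $\cR(T_0)$, and
\begin{equation}\label{e:far}
|(\lambda+t)^{-1}-q_t(\lambda)|\le\eps\,|\lambda+t|^{-1},\qquad\lambda\in[1,\kappa].
\end{equation}

\emph{Step 2: a quadrature rule.} In the strip $|\operatorname{Im}y|<\pi$, consider the holomorphic functions
\[
b(y):=\prod_{i=1}^{2m}\tanh\frac{y-x_i-\ii\pi}{4},\qquad g(y):=\frac{\sin(\pi s)}\pi\,\frac{e^{(1-s)y}}{e^y+\lambda}.
\]
For real $x$ we have $\tanh\frac{x-\ii\pi}4=(\sinh\frac x2-\ii)/\cosh\frac x2$. This number has modulus one, and its argument increases from $-\pi$ to $0$ with positive derivative. Thus $1+b$ has exactly $m$ real zeros $\hat y_1,\dots,\hat y_m$, all simple. It has no other zeros in the strip, because $|b|<1$ in the upper half and $b(\bar y)=1/\overline{b(y)}$. As $\operatorname{Re}y\to\pm\infty$, $b$ tends to $1$ and $g$ decays exponentially.

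Let $\mathcal C_\pm:=\mathbb R\pm\ii(\pi-\delta)$, oriented from left to right, and let
\[
T:=\{e^{\hat y_1},\dots,e^{\hat y_m}\}\cup T_0 .
\]
By the residue theorem,
\[
R_0(\lambda):=\int_{\mathcal C_+}\frac{g\,dy}{1+b}-\int_{\mathcal C_-}\frac{g\,dy}{1+b}=\sum_{j=1}^m\frac{2\pi\,g(\hat y_j)}{|b'(\hat y_j)|}
\]
belongs to $\cR(T)$. Since $\lambda^{-s}=\int_{\mathbb R}g=\int_{\mathcal C_+}g$, the symmetry of $b$ gives
\begin{equation}\label{e:remainder}
\lambda^{-s}-R_0(\lambda)=2\operatorname{Re}\int_{\mathcal C_+}g\,\frac{b}{1+b}\,dy .
\end{equation}

\emph{Step 3: $|1+b|\ge1/2$ on $\mathcal C_+$.} At $y=x+\ii(\pi-\delta)$ we have $|b|=e^{-U(x)}$, so the claim holds for $x\in[x_1-1,x_{2m}+1]$. Outside this interval, since the number of factors is even,
\[
b=\prod_i\frac{1-\zeta_i}{1+\zeta_i}=e^{-Z},\qquad Z:=2\sum_i\int_0^1\frac{\zeta_i\,dv}{1-v^2\zeta_i^2},
\]
where $\zeta_i=e^{-|x-x_i|/2\pm\ii\delta/2}$. Each integrand has an argument of modulus at most $\frac14+\arcsin\frac1e<\frac\pi4$. Therefore $|\operatorname{Im}Z|\le\operatorname{Re}Z$. If $\operatorname{Re}Z\ge1$, then $|b|\le1/e$. Otherwise $\operatorname{Re}b>0$. The claim follows in both cases.

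\emph{Step 4: proof of (1).} Consider the part of the right-hand side of \eqref{e:remainder} where $x\le-2$ or $x\ge\ln\kappa+2$. We replace $(e^y+\lambda)^{-1}$ there by $q_{e^y}(\lambda)$ and add the result to $R_0$. The integral converges by \eqref{e:far}, and we obtain a function $R\in\cR(T)$.

We claim that the integrand representing $\lambda^{-s}-R$ is bounded by $2|g|\,\omega(e^x)$. On the part just treated, this follows from \eqref{e:far} and Step~3. For $x\in[-2,\ell+2]$, Lemma~\ref{l:nodes} gives $|b|\le\omega(e^x)$. For the remaining $x$, if any, we have $x>\ell=\Lambda/\beta$ and so $\omega(e^x)=1$. Since $|e^y+\lambda|\ge\sin(\delta/2)(e^x+\lambda)$ on $\mathcal C_+$, we deduce from \eqref{e:omega} that
\begin{align*}
|\lambda^{-s}-R(\lambda)|&\le C\Lambda\eps\,\frac{\sin(\pi s)}\pi\int_0^\infty\frac{t^{-s}(1+t^{\beta'})}{t+\lambda}\,dt\\
&=C\Lambda\eps\Big(\lambda^{-s}+\frac{\sin(\pi s)}{\sin(\pi(s-\beta'))}\lambda^{\beta'-s}\Big).
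\end{align*}
The function $\sin(\pi x)/x$ decreases on $(0,1)$, so the quotient of sines is at most $s/(s-\beta')\le\Lambda$. As $r/2+\beta'\le s$, we arrive at $\lambda^{r/2}|\lambda^{-s}-R|\le C\Lambda^2\eps$.

\emph{Step 5: proof of (2).} Let $T':=\{e^{x_1},\dots,e^{x_{2m}}\}\cup T_0$ and
\[
B(z):=\prod_{i=1}^{2m}\frac{\sqrt z-e^{x_i/2}}{\sqrt z+e^{x_i/2}},\qquad\psi(-z):=\frac12\Big(B(z)+\frac1{B(z)}\Big).
\]
The last expression is even in $\sqrt z$. Hence $\psi(\lambda)$ is a real polynomial of degree at most $2m$ divided by $\prod_i(\lambda+e^{x_i})$. For $\lambda>0$ we have $|B(-\lambda)|=1$, and thus $|\psi(\lambda)|\le1$. For $t=e^x$ with $x\in[-2,\ell+2]$, the number $B(t)$ is real and
\[
|\psi(-t)|^{-1}\le2|B(t)|\le2e^{-U(x)}\le2\omega(t).
\]
Then $q_t:=(1-\psi(\lambda)/\psi(-t))/(\lambda+t)$ belongs to $\cR(T')$ and has error at most $2\omega(t)/(1+t)$. For every other $t\ge0$, either \eqref{e:far} applies, or $\omega(t)=1$ and we take $q_t=0$.
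\end{proof}

\section{Reduced Basis Spaces}\label{s:rb}

\subsection{Greedy construction}\label{s:construction}

Let $\Theta\subset[0,\infty)$ be compact, for instance an interval or a finite training set. We measure the quality of a space $V$ by the weighted energy error
\begin{equation}\label{e:E}
E_V(t):=(1+t)^{1/2-\beta}\en{w(t)-w_V(t)}{t}\le(1+t)^{-\beta}\|f\| .
\end{equation}
The inequality follows by comparison with $V=\{0\}$. Set
\[
V_n:=\Span\{w(t_1),\dots,w(t_n)\},\qquad\sigma_n:=\max_{t\in\Theta}E_{V_n}(t).
\]
A sequence $t_1,t_2,\ldots$ in $\Theta$ is \emph{weak greedy with parameters $(\beta,\gamma)$}, $0<\gamma\le1$, if
\[
E_{V_n}(t_{n+1})\ge\gamma\sigma_n,\qquad n\ge1 .
\]
The first point is arbitrary, and $\sigma_n$ is nonincreasing.

Such sequences are computed from the residual $\varrho(t):=f-(A+t)w_V(t)$. For $0\le\tau\le t$, let
\[
\eta_V(t;\tau)^2:=(1+t)^{-2\beta}(1+\tau)\big((A+\tau)^{-1}\varrho(t),\varrho(t)\big).
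\]
Then $E_V(t)=\eta_V(t;t)$. Comparing $\frac{1+t}{\lambda+t}$ with $\frac{1+\tau}{\lambda+\tau}$ for $\lambda\in[1,\kappa]$ gives
\begin{equation}\label{e:estimator}
\eta_V(t;\tau)^2\le E_V(t)^2\le\min\Big\{\frac{1+t}{1+\tau},\frac{\kappa+\tau}{1+\tau}\Big\}\,\eta_V(t;\tau)^2 .
\end{equation}
We consider two algorithms.

The \emph{residual algorithm} is that of \cite{BGZ}. It maximizes over $\Theta$ the dual norm $\|\varrho(t)\|_{\Vh'}=\|A^{-1/2}\varrho(t)\|$, which equals $\eta_V(t;0)$ for $\beta=0$. By \eqref{e:estimator}, it is weak greedy with parameters $(0,\kappa^{-1/2})$, however large $\Theta$ is.

The \emph{weighted algorithm} maximizes $\eta_V(t;\tau(t))$. Here $\tau(t)$ is the largest of the numbers $2^\nu-1$, $0\le\nu\le\lceil\log_2\kappa\rceil$, not exceeding $t$. By \eqref{e:estimator}, it is weak greedy with parameters $(\beta,2^{-1/2})$.

\begin{remark}\label{r:cost}
The weighted algorithm requires only $O(\ell)$ additional solves in total. Indeed, $\varrho(t)$ is a known combination of $f$ and the snapshots. By \eqref{e:resolvent}, $(A+\tau)^{-1}\varrho(t)$ is then a known combination of the snapshots, $w(\tau)$ and $(A+\tau)^{-1}w(\tau)$. Moreover, Theorem~\ref{t:weighted} allows us to discard all $t$ with $(1+t)^\beta>\eps^{-2}$, which leaves $O(\ell)$ values of $\tau$.
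\end{remark}

\subsection{Error analysis of the greedy spaces}

We first pass from the reaction-diffusion problems to the fractional problem.

\begin{lemma}\label{l:transfer}
Let $(s,r)\in\cP_\beta$, and assume that $E_{V_n}\le\eps\|f\|$ at the nodes of \eqref{e:sinc}. Then
\[
\|u_{h,k}(s)-u_{h,k}^n(s)\|_{\Hr}\le C(\Lambda+\ell)\,\eps\|f\| .
\]
If $\beta=0$, this holds for every $\eps>0$ with $\ln\kappa$ in place of $\Lambda+\ell$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$, let $t=e^y$ be a node, and put $v:=w(t)-w_{V_n}(t)$. The assumption and \eqref{e:E} give $\en vt\le(1+t)^{-1/2}\omega(t)$. Hence $\|v\|\le\omega(t)/(1+t)$ and $\|\nabla v\|\le\min\{1+t,\kappa\}^{1/2}\omega(t)/(1+t)$. The error is therefore at most $\pi^{-1}\sin(\pi s)\,k\sum_lF(y_l)$, where
\[
F(y):=t^{1-s}(1+t)^{-1}\min\{1+t,\kappa\}^{r/2}\omega(t).
\]
Since $r/2+\beta\le s$, we have $F(y)\le\eps\min\{1,e^{(1-s)y}\}$. We now use $k\sum_{j\ge0}e^{-ajk}\le1+1/a$ for $a>0$. The nodes $y_l\le\ell$ contribute at most $C\eps(\ell+(1-s)^{-1})$ to $k\sum_lF(y_l)$.

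For the nodes $y_l>\ell$ there are two cases. If $\ell=\Lambda/\beta$, then $F(y)\le t^{-\beta}=\eps e^{-\beta(y-\ell)}$, and their contribution is at most $\eps(1+\ell)$. If $\ell=\ln\kappa$, then \eqref{e:omega} gives $F(y)\le e\,\eps\,e^{-(s-\beta')(y-\ell)}$, and their contribution is at most $e\,\eps(1+\Lambda/s)$. When $\beta=0$, we use $\omega\le\eps$ instead and obtain $\eps(1+1/s)$. We conclude with $\sin(\pi s)\le\pi\min\{s,1-s\}$.
\end{proof}

Next, we compare $\sigma_n$ with the Kolmogorov widths
\[
d_m:=\inf_{\dim Y\le m}\ \max_{t\in\Theta}\ \dist(z(t),Y),\qquad z(t):=(1+t)^{1-\beta}w(t).
\]
Since $\en vt^2\ge(1+t)\|v\|^2$, we have
\begin{equation}\label{e:below}
E_V(t)\ge\dist(z(t),V),\qquad\text{and hence}\qquad\sigma_m\ge d_m .
\end{equation}
The first inequality can be reversed at the price of one nearby snapshot. Define the blocks
\[
I_\nu:=\{t\ge0:\ 2^\nu\le1+t<\min\{2^{\nu+1},\kappa\}\},\qquad\nu=0,1,\dots
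\]

\begin{lemma}\label{l:smoothing}
Let $Y$ be spanned by snapshots. If $1+t\ge\kappa$, then $E_Y(t)\le\sqrt2\,\dist(z(t),Y)$. If $t$ and $\tau$ lie in the same block, and $\tau$ is not a parameter of the snapshots spanning $Y$, then
\[
E_{Y+\mathbb Rw(\tau)}(t)\le\dist(z(t),Y).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\en vt^2\le(\kappa+t)\|v\|^2\le2(1+t)\|v\|^2$. For the second, let $v\in Y$ and $v^+:=w(\tau)+(\tau-t)(A+\tau)^{-1}v$. By \eqref{e:resolvent}, $v^+$ belongs to $Y+\mathbb Rw(\tau)$ and
\[
w(t)-v^+=(\tau-t)(A+\tau)^{-1}(w(t)-v).
\]
We have $|\tau-t|\le1+\min\{t,\tau\}$ and, for $\lambda\ge1$,
\[
\frac{\sqrt{\lambda+t}}{\lambda+\tau}\le\frac{\sqrt{1+t}}{1+\min\{t,\tau\}} .
\]
Thus $\en{w(t)-v^+}t\le\sqrt{1+t}\,\|w(t)-v\|$, and it remains to minimize over $v$.
\end{proof}

The following lemma is the key to the greedy analysis. As in \cite{DPW13,LS,Gilles}, we estimate the volume spanned by the snapshots. To keep the exponent, we bound the early greedy errors from below by the widths of the same set, and not only by the last error. The large widths then cancel.

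\begin{lemma}\label{l:volume}
Let $\|f\|=1$ and let $(t_j)$ be weak greedy with parameters $(\beta,\gamma)$. Assume that $\sigma_{n-1}\ge\eps=e^{-\Lambda}$ for some $n\ge1$ and $\Lambda\ge0$, and set
\[
p:=2+\Big\lfloor\frac1{\ln2}\min\Big\{\ln\kappa,\frac{\Lambda+\ln(1/\gamma)}\beta\Big\}\Big\rfloor,
\]
where the minimum is $\ln\kappa$ if $\beta=0$. Then
\begin{equation}\label{e:volume}
\sum_{0\le m<n-p}\max\Big\{0,\ln\frac\eps{d_m}\Big\}\le n\ln\frac{\sqrt{2n}}\gamma+p\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $q:=n-p\ge1$. For $2\le j\le n$ we have $E_{V_{j-1}}(t_j)\ge\gamma\eps$. Hence $t_1,\dots,t_n$ are distinct, and \eqref{e:E} shows that $(1+t_j)^\beta\le(\gamma\eps)^{-1}$ for $j\ge2$. Call an index $j\le n$ \emph{exceptional} if $j=1$ or if $t_j$ is the first point to fall in some block. There are at most $p$ exceptional indices.

Let $j_1<\dots<j_q$ be the first $q$ other indices, so that $j_i\le i+p$. Put $z_i:=z(t_{j_i})$ and $Y_i:=\Span\{z_1,\dots,z_{i-1}\}$. Either $1+t_{j_i}\ge\kappa$, or $V_{j_i-1}$ contains $Y_i+\mathbb Rw(\tau)$ for an exceptional point $\tau$ in the block of $t_{j_i}$. Let $\bar d_m:=\max\{\eps,d_m\}$, which lies in $[\eps,1]$. In both cases, Lemma~\ref{l:smoothing} and \eqref{e:below} yield
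\[
\sqrt2\,\dist(z_i,Y_i)\ge E_{V_{j_i-1}}(t_{j_i})\ge\gamma\,\sigma_{i+p-1}\ge\gamma\,\bar d_{i+p-1}.
\]

The product of the distances $\dist(z_i,Y_i)$ equals the product of the singular values of $[z_1,\dots,z_q]:\mathbb R^q\to L^2(\Omega)$. Projecting the columns onto spaces of dimension $m$ shows that the $(m+1)$st singular value is at most $\sqrt q\,d_m$. Consequently,
\[
\eps^p\prod_{m=0}^{q-1}\bar d_m\le\prod_{m=0}^{n-1}\bar d_m\le\prod_{m=p}^{n-1}\bar d_m\le\Big(\frac{\sqrt{2q}}\gamma\Big)^q\ \prod_{m=0}^{q-1}d_m .
\]
In particular $d_m>0$ for $m<q$, and \eqref{e:volume} follows by taking logarithms.
\end{proof}

We first apply this lemma to the algorithm of \cite{BGZ}.

\begin{thm}[residual algorithm]\label{t:residual}
There is a constant $C$, depending only on $\Omega$, such that for all $\Theta$, $f$ and $n\ge1$ the residual algorithm satisfies
\[
\max_{t\in\Theta}\sqrt{1+t}\;\en{w(t)-w_{V_n}(t)}t\le\eps_n\|f\|,\qquad\eps_n:=\exp\Big(-\frac{\pi^2n}{\ln(16\kappa)}+C\sqrt n\Big).
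\]
Moreover, for every $(s,r)\in\cP_0$ and $k\le1$ such that $\Theta$ contains the nodes of \eqref{e:sinc},
\[
\|u_{h,k}(s)-u_{h,k}^n(s)\|_{\Hr}\le C\ln(\kappa)\,\eps_n\|f\| .
\]
\end{thm}

\begin{proof}
Let $\|f\|=1$, $\beta=0$, $\gamma=\kappa^{-1/2}$ and $\mu:=\pi^2/\ln(16\kappa)$. We use Zolotarev's estimate in the following form \cite[Section~3]{MR}: for each $m$ there is a real rational function $\psi$, with numerator and denominator of degree at most $m$, such that
\[
\max_{[1,\kappa]}|\psi|\le4e^{-\mu m}\inf_{(-\infty,0]}|\psi|,\qquad\psi\ne0 .
\]
The functions $(1-\psi(\lambda)/\psi(-t))/(\lambda+t)$, $t\ge0$, lie in one space of dimension at most $m$. Evaluating them at $A$ and applying the result to $f$ gives $d_m\le4e^{-\mu m}$.

We may assume that $\sigma_n=e^{-\Lambda}$ with $0\le\Lambda\le\mu n$. The snapshots are then linearly independent. The min-max principle and Weyl's law give $n\le\dim\Vh\le C\kappa^{d/2}$. Hence $\mu\ln(\sqrt{2n}/\gamma)\le C$. We also have $\mu\le C$ and $\mu p\le C$, with $p$ as in Lemma~\ref{l:volume}.

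Let $X:=\mu(n-p-1)-\Lambda-\ln4$. If $X>0$, the left-hand side of \eqref{e:volume} is at least
\[
\sum_{i\ge0}\max\{0,X-\mu i\}\ge\frac{X^2}{2\mu},
\]
so that $X^2\le Cn$. In all cases $\Lambda\ge\mu n-C\sqrt n$, which is the first claim. The second follows from Lemma~\ref{l:transfer}.
\end{proof}

For the weighted algorithm, $\gamma=2^{-1/2}$ and the dependence on $h$ enters only through $\ell\le\Lambda/\beta$.

\begin{thm}[weighted algorithm]\label{t:weighted}
There are absolute constants $c$ and $C$ with the following property. Let $(t_j)$ be weak greedy with parameters $(\beta,\gamma)$, and assume that $\Gamma:=\ln(\Lambda\ell/\gamma)\le c\Lambda$. If
\begin{equation}\label{e:ngreedy}
n\ge2\cN+C\big(\Lambda\ln\Lambda+\ell\sqrt{\Lambda\Gamma}\big),
\end{equation}
then $\sigma_n\le\eps\|f\|$. Moreover,
\[
\|u_{h,k}(s)-u_{h,k}^n(s)\|_{\Hr}\le\eps\|f\|
\]
for every $(s,r)\in\cP_\beta$ and $k\le1$ such that $\Theta$ contains the nodes $t$ of \eqref{e:sinc} with $(1+t)^\beta\le\eps^{-2}$.
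\end{thm}

\begin{proof}
Let $\|f\|=1$, $c\le1/4$ and $H:=\sqrt{\Lambda\Gamma}$. Then $\ln\Lambda\le\Gamma\le H/2$, $H\le\Lambda$, and $p\le5\ell$ in Lemma~\ref{l:volume}. By Lemma~\ref{l:scalar}(2) at the level $\Lambda+H$ and by \eqref{e:shift}, we have $d_m\le\eps e^{-H}$ for some
\[
m\le2\cN+C(\Lambda\ln\Lambda+\ell H).
\]
Suppose that $\sigma_{n-1}\ge\eps$ for some $n\le n_0:=\lfloor(\Lambda\ell)^2/2\rfloor$. Then \eqref{e:volume} gives $(n-p-m)H\le n\Gamma+p\Lambda$. Since $\Lambda/H\le CH$ and $\cN\,\Gamma/H\le\ell H$, it follows that
\[
n\le\Big(1+\frac{2\Gamma}H\Big)\Big(m+p+\frac{p\Lambda}H\Big)\le2\cN+C(\Lambda\ln\Lambda+\ell H)=:n_1 .
\]
Because $\Lambda\ge(\ln2)/c$, we have $n_1<n_0$ when $c$ is small. The choice $n=\lfloor n_1\rfloor+1$ then shows that $\sigma_{\lfloor n_1\rfloor}<\eps$, which proves the first claim.

For the second, we apply the first at the level $\Lambda':=\Lambda+C_1\Gamma$. After decreasing $c$, we have $\Lambda'\le2\Lambda$, and the corresponding quantities satisfy $\ell'\le2\ell$ and $\Gamma'\le3\Gamma$. By \eqref{e:shift}, only the constant in \eqref{e:ngreedy} changes. At the nodes with $(1+t)^\beta>\eps^{-2}$, the bound $E_{V_n}\le e^{-\Lambda'}$ follows from \eqref{e:E}. Lemma~\ref{l:transfer} now bounds the error by $C(\Lambda+\ell)e^{-C_1\Gamma}\eps$, which is at most $\eps$ for a large absolute constant $C_1$.
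\end{proof}

\subsection{An Optimal Universal Space}

Prescribing the snapshots saves a further factor of two.

\begin{thm}[universal reduced space]\label{t:universal}
Let $0\le\beta<1$ and $\eps=e^{-\Lambda}\le e^{-2}$. There are $t_1,\dots,t_n>0$, depending only on $\eps$, $\beta$ and $\kappa$, with
\[
n\le\cN+C(\Lambda+\ell)\ln\Lambda,
\]
such that for every $f$
\[
\sup_{(s,r)\in\cP_\beta}\|u_h(s)-u_h^n(s)\|_{\Hr}\le\eps\|f\| .
\]
The constant $C$ is absolute.
\end{thm}

\begin{proof}
We take the set $T$ of Lemma~\ref{l:scalar} for the tolerance $\eps/2$, whose size is controlled by \eqref{e:shift}, and use the standard exactness argument \cite{Guettel}. Let $V:=\Span\{w(t):t\in T\}$. For $t\in T$ we have $w_V(t)=w(t)$, and so $R(A)f=R(A_V)\Pi_Vf$ for all $R\in\cR(T)$. Therefore
\[
u_h(s)-u_h^n(s)=\big(A^{-s}-R(A)\big)f-\big(A_V^{-s}-R(A_V)\big)\Pi_Vf .
\]
With $R$ from Lemma~\ref{l:scalar}(1), \eqref{e:heinz} bounds the $\Hr$ norm of each term by $\eps\|f\|/2$.
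\end{proof}

\begin{remark}
One diagonalization of $A_V$ yields $u_h^n(s)$ for all $s$, so no quadrature is needed online. If $u_{h,k}^n(s)$ is used instead, then by \eqref{e:heinz} the error increases by at most $\max_{[1,\kappa]}\lambda^{r/2}|\lambda^{-s}-Q_k(\lambda)|\,\|f\|$, where $Q_k$ is the scalar sinc rule in \eqref{e:sinc}.
\end{remark}

\section{Lower Bounds}\label{s:lower}

In this section the meshes are quasi-uniform, $\kappa\ge e$ is the largest eigenvalue of $A$, and the constants may depend on $\Omega$ and on the mesh regularity. The inverse inequality gives $h^2\kappa\le C$. Interpolating the $L^2$ and $H^1$ stability of $\Pi_{\Vh}$ gives
\begin{equation}\label{e:reverse}
\|A^{r/2}v\|\le C\|v\|_{\Hr},\qquad v\in\Vh .
\end{equation}
Spaces are complexified when needed.

\subsection{Selection of eigenvalues}

We first show that the spectrum of $A$ is dense enough to carry the extremal distribution.

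\begin{lemma}\label{l:gap}
For every $\lambda\ge1$, some eigenvalue $\xi$ of $A$ satisfies
\[
\frac{|\xi-\lambda|}{\xi+\lambda}\le C\big(\lambda^{-1/2}+h\lambda^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most one, so we may assume that $h\sqrt\lambda$ is small. Fix $\chi\in C_c^\infty(\Omega)$ with $\|\chi\|=1$ and a unit vector $\theta\in\mathbb R^d$. The function $v(x):=\chi(x)e^{\ii\sqrt\lambda\,\theta\cdot x}$ satisfies $\|(\Delta+\lambda)v\|\le C\sqrt\lambda$ and $\|v\|_{H^2}\le C\lambda$. Its Lagrange interpolant $v_h$ therefore satisfies $\en{v-v_h}\lambda\le Ch\lambda$, and so $\en{v_h}\lambda\ge\sqrt\lambda/2$. For $\phi\in\Vh$,
\[
|((A-\lambda)v_h,\phi)|\le\en{v-v_h}\lambda\,\en\phi\lambda+C\sqrt\lambda\,\|\phi\|\le C(1+h\lambda)\en\phi\lambda .
\]
Expanding in eigenfunctions, we conclude that
\[
\en{v_h}\lambda\ \min_\xi\frac{|\xi-\lambda|}{\xi+\lambda}\le\|(A+\lambda)^{-1/2}(A-\lambda)v_h\|\le C(1+h\lambda).\qedhere
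\]
\end{proof}

For distinct positive numbers $\xi_1,\dots,\xi_m$, we write
\[
B_i(z):=\prod_{j\ne i}\frac{\sqrt z-\sqrt{\xi_j}}{\sqrt z+\sqrt{\xi_j}},\qquad\varpi_i:=\prod_{j\ne i}\frac{\xi_i-\xi_j}{\xi_i+\xi_j}.
\]

\begin{lemma}\label{l:eigs}
For every $H\ge0$ there are $m\ge0$ distinct eigenvalues $\xi_i$ of $A$ such that
\[
2\cN-H\ell-C(\Lambda+\ell)\ln\Lambda\le m\le\Lambda\ell
\]
and $\min\{|B_i(\xi_i)|,\varpi_i^2\}\ge e^H\eps\,\xi_i^\beta$ for all $i$.
\end{lemma}

\begin{proof}
Let $D:=C_1\ln\Lambda$, and let $x_1,\dots,x_m$ be the quantiles of
\[
\rho(x):=\pi^{-2}\max\{0,\Lambda-H-D-\beta x\}\,\mathbf 1_{\{D\le x\le\ln\kappa-D\}} .
\]
The bounds on $m=\lfloor\int\rho\rfloor$ follow from
\[
2\cN-\pi^{-2}\big((H+D)\ell+2D\Lambda\big)\le\int\rho\le2\cN .
\]
Lemma~\ref{l:gap} provides eigenvalues $\xi_i$ with $\tanh(|\ln\xi_i-x_i|/2)\le Ce^{-D/2}$. For large $C_1$, this implies $|\ln\xi_i-x_i|\le1/\Lambda$. Since $\rho\le\Lambda/\pi^2$, the $x_i$ are at least $\pi^2/\Lambda$ apart. Hence the points $\ln\xi_i$ are at least $1/\Lambda$ apart. They sample $\rho$, because the discrepancy on intervals is at most $1$ for the quantiles and increases by at most $2/\pi^2$.

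For $a\in\{1,2\}$, let $K(x):=a\min\{G_0(ax),G_0(a/\Lambda)\}$. Then $\int K\le\pi^2$, $\int|x|K\le C$ and $K(0)\le C\ln\Lambda$. Moreover, $\pi^2\rho(x)\le(\Lambda-H-D-\beta x_i)+|x-x_i|$, and the term in parentheses is nonnegative. Thus \eqref{e:sample} gives
\[
a\sum_{j\ne i}G_0\Big(a\ln\frac{\xi_i}{\xi_j}\Big)\le(K*\rho)(\ln\xi_i)+2K(0)\le\Lambda-H-D-\beta\ln\xi_i+C\ln\Lambda,
\]
with $C$ independent of $C_1$. The left-hand side equals $-\ln|B_i(\xi_i)|$ for $a=1$ and $-\ln\varpi_i^2$ for $a=2$. It remains to take $C_1\ge C$.
\end{proof}

\subsection{Optimality of the reduced spaces}

A rational function is said to be of \emph{type $n$} if its numerator and denominator are complex polynomials of degree at most $n$. The next lemma is a discrete inequality in the spirit of the classical lower bounds for $x^s$ \cite{Newman,Ganelius}.

\begin{lemma}\label{l:dual}
Let $0<s<1$ and $m\ge2n+2$. Let $R$ be of type $n$ and finite at the distinct points $\xi_1,\dots,\xi_m>0$. Then
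\[
\sum_{i=1}^m\frac{\xi_i^s\,|\xi_i^{-s}-R(\xi_i)|}{|B_i(\xi_i)|}\ge\sin(\pi s).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the denominator of $R$, $W(z):=Q(z)\overline{Q(\bar z)}$ and $\Xi(z):=\prod_i(z-\xi_i)$. Set $c_i:=W(\xi_i)/\Xi'(\xi_i)$. Both $W$ and $WR$ are polynomials of degree at most $m-2$. Partial fractions therefore give
\[
\sum_ic_iR(\xi_i)=0,\qquad\sum_i\frac{c_i}{\xi_i+t}=-\frac{W(-t)}{\Xi(-t)} .
\]
For $t>0$, we have $W(-t)\ge0$ and $\Xi(-t)$ has constant sign. The scalar form of \eqref{e:balak} then yields
\begin{equation}\label{e:divided}
\Big|\sum_ic_i\big(\xi_i^{-s}-R(\xi_i)\big)\Big|=\sin(\pi s)\,S,\qquad S:=\frac1\pi\int_0^\infty\frac{W(-t)}{|\Xi(-t)|}\,t^{-s}\,dt>0 .
\end{equation}
The function $z^{-s}B_i(z)W(z)/\Xi(z)$ is holomorphic in $\mathbb C\setminus(-\infty,0]$, apart from at most a simple pole at $\xi_i$. It is $O(|z|^{-s})$ at zero and $O(|z|^{-2-s})$ at infinity, and $|B_i|=1$ on both sides of the cut. Integrating along a keyhole contour gives $|c_i|\,\xi_i^{-s}|B_i(\xi_i)|\le S$. We insert this bound in \eqref{e:divided} and divide by $S$.
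\end{proof}

Suppose that a vector is obtained from $f$ by linear combinations and $n$ solves with matrices $A+t_j$. It then has the form $R(A)f$ with $R$ of type $n$. This is so even if the shifts are complex, are repeated, or depend on $f$ and $s$. The first part of the following theorem therefore covers every snapshot space and every rational Krylov method.

\begin{thm}[optimality]\label{t:lower}
Let $\eps=e^{-\Lambda}\le e^{-2}$.
\begin{enumerate}
\item Let $(s,r)\in\cP_0$ and $\beta=s-r/2$. There is $f\in\Vh$ with $\|f\|=1$ such that, if $R$ is of type $n$, is finite on the spectrum of $A$, and satisfies $\|u_h(s)-R(A)f\|_{\Hr}\le\eps$, then
\[
n\ge\cN-C\Big(\Lambda\ln\Lambda+\ell\ln\frac{\Lambda\ell}{\sin(\pi s)}\Big).
\]
\item Let $0\le\beta<1$. There is $f\in\Vh$ with $\|f\|=1$ such that every subspace $V\subset\Vh$ with $E_V\le\eps$ on $[1,\kappa]$ satisfies
\[
\dim V\ge2\cN-C\big(\Lambda\ln\Lambda+\ell\ln(\Lambda\ell)\big).
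\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\xi_1,\dots,\xi_m$ from Lemma~\ref{l:eigs}, with $H$ specified below. If $m=0$, the claims are trivial. Otherwise let $f:=m^{-1/2}\sum_i\varphi_i$, where the $\varphi_i$ are corresponding orthonormal eigenfunctions.

(1) Suppose that $m\ge2n+2$. By \eqref{e:reverse}, the Cauchy--Schwarz inequality and Lemmas~\ref{l:dual} and~\ref{l:eigs},
\begin{align*}
C\|u_h(s)-R(A)f\|_{\Hr}&\ge\frac1m\sum_i\xi_i^{r/2}|\xi_i^{-s}-R(\xi_i)|\\
&\ge\frac{\sin(\pi s)}m\,\min_i\frac{|B_i(\xi_i)|}{\xi_i^\beta}\ge\frac{\sin(\pi s)}{\Lambda\ell}\,e^H\eps .
\end{align*}
For $e^H=2C\Lambda\ell/\sin(\pi s)$, with $C\ge1$, this contradicts the assumption. Hence $n>m/2-1$, and the lower bound on $m$ gives the claim.

(2) In the basis $(\varphi_i)$, the vectors $z(\xi_j)$ are the columns of the matrix
\[
Z_{ij}=m^{-1/2}\frac{(1+\xi_j)^{1-\beta}}{\xi_i+\xi_j}.
\]
The inverse of the Cauchy matrix $((\xi_i+\xi_j)^{-1})$ has the entries $4\xi_i\xi_j/((\xi_i+\xi_j)\varpi_i\varpi_j)$. Lemma~\ref{l:eigs} thus gives
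\[
|(Z^{-1})_{ji}|\le\frac{4\sqrt m}{e^H\eps}\cdot\frac{\xi_i^{1-\beta/2}\xi_j^{\beta/2}}{\xi_i+\xi_j}\le\frac{4\sqrt m}{e^H\eps}.
\]
So the smallest singular value of $Z$ is at least $e^H\eps/(4m^{3/2})$. If $\dim V<m$, then \eqref{e:below} shows that this singular value is at most $\sqrt m\,\eps$. This is impossible for $e^H=5(\Lambda\ell)^2$. Hence $\dim V\ge m$.
\end{proof}

For fixed $\beta$, apply part (1) to any fixed pair with $s-r/2=\beta$. Since $\cN\ge\Lambda\ell/(4\pi^2)$, the remainders in Theorems~\ref{t:weighted}--\ref{t:lower} are $o(\cN)$ when $\gamma$ is fixed, $\ln\Lambda=o(\ell)$ and $\ln\ell=o(\Lambda)$. This proves the asymptotic statements of the introduction. In particular, to leading order, the whole family $\cP_\beta$ requires no more solves than its hardest member.

\begin{remark}
We point out the limits of these results. Part (1) counts solves. It does not bound the dimension of an arbitrary space containing good approximations of $u_h(s)$. Part (2) shows that $2\cN$ is optimal for the greedy stopping criterion, but we do not prove that greedy spaces need $2\cN$ snapshots for $u_h(s)$ itself. In Theorem~\ref{t:residual}, the term $C\sqrt n$ is of lower order only when $n\gg\ln^2\kappa$. Finally, all statements assume exact arithmetic, and the constants in the remainders have not been optimized.
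\end{remark}

\end{document}
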